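\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[text={33pc,605pt},centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bfP}{\mathbf P}
\newcommand{\cE}{\mathcal E}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\me}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator*{\osc}{osc}
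\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Gaussian Lower Estimates without Mixing]{Sharp Gaussian Lower Heat Kernel Estimates in a Degenerate Ergodic Environment without Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a symmetric diffusion on $\R^d$, $d\geq2$, whose coefficients and speed measure are stationary, ergodic, degenerate and unbounded. We prove a quenched off-diagonal Gaussian lower estimate on its heat kernel with no mixing assumption, for general speed measure, and under moment conditions which we show to be optimal up to borderline cases. At large distances the estimate holds for all times, and with the constants of the homogenized Gaussian kernel. We obtain the same estimate for the random conductance model, which answers a question of Andres and Halberstam. In place of chaining, the proof uses an entropy inequality that compares the heat kernel between two fixed points at different times.
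\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq2$. This paper concerns the heat kernel of the random operator
\begin{equation}\label{eq:generator}
\mathcal L^\om u(x)=\frac1{\theta^\om(x)}\nabla\cdot\big(a^\om(x)\nabla u(x)\big),\qquad x\in\R^d,
\end{equation}
with coefficient matrix $a^\om$ and speed measure $\theta^\om$. The environment $\om$ is drawn from a probability space $(\Omega,\mathcal G,\bbP)$ on which $\R^d$ acts by shifts $\{\tau_x\}_{x\in\R^d}$. For a random variable $F$ we write $F^\om(x):=F(\tau_x\om)$. Our standing assumption is that of \cite{CD15,Tay}.

\begin{assumption}\label{ass:ergodic}
The action $\{\tau_x\}$ is jointly measurable, measure preserving and ergodic. The random matrix $a$ is symmetric, the random variables $\la,\La,\theta$ take values in $(0,\infty)$, and
\[
\la|\xi|^2\leq\xi\cdot a\xi\leq\La|\xi|^2\qquad\forall\,\xi\in\R^d.
\]
Moreover, $\La^\om$, $1/\la^\om$, $\theta^\om$ and $1/\theta^\om$ are locally bounded for $\bbP$-a.e.~$\om$.
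\end{assumption}

The closure of the form $\cE^\om(u,v):=\int\nabla u\cdot a^\om\nabla v\,dx$, $u,v\in C_c^\infty(\R^d)$, in $L^2(\theta^\om dx)$ defines a diffusion $X$. We denote by $p^\om_\theta(t,x,y)$ its continuous transition density with respect to $\theta^\om(y)\,dy$. The choice $\theta=\La$ is called the constant speed case. Local boundedness is only used qualitatively. All quantitative information comes from the next assumption.

\begin{assumption}[Moment Condition]\label{ass:moment}
We have $\La\in L^p(\bbP)$, $1/\la\in L^q(\bbP)$ and $\theta\in L^r(\bbP)$ for some $p,q,r\in(1,\infty]$ such that
\begin{equation}\label{eq:exponents}
\frac1p+\frac1q<\frac2{d-1}\qquad\text{and}\qquad\frac1q+\frac1r<\frac2d.
\end{equation}
\end{assumption}

For uniformly elliptic coefficients, two-sided Gaussian estimates go back to Aronson \cite{Aro67}. Their analogue for the random conductance model (RCM), the lattice version of \eqref{eq:generator}, is due to Delmotte \cite{Del99}. They were extended to percolation clusters in \cite{Bar04} and to unbounded i.i.d.\ conductances in \cite{BD10}. In a degenerate environment that is merely ergodic, moment conditions are known to imply the quenched invariance principle \cite{CD16}, the local limit theorem \cite{ADS16a,CD15,BS22} and off-diagonal upper estimates \cite{ADS16b,ADS19,Tay}.

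The off-diagonal lower estimate has been missing from this list. The established method \cite{FS86} chains a near-diagonal estimate along about $|x-y|^2/t$ balls of radius $t/|x-y|$. These balls are small compared with their distance from $x$, so the ergodic theorem does not control the environment in them. Andres and Halberstam \cite{AH21} made chaining work for the constant speed RCM by imposing a decorrelation condition and much higher moments. They left open whether moment conditions alone suffice \cite[Section~1.2]{AH21}. For the operator \eqref{eq:generator}, Taylor \cite[Theorem~1.6]{Tay} proved the lower estimate in the constant speed case under finite range dependence and high moments, and asked about general speed measures \cite[Remark~1.7]{Tay}. Both results are restricted to $t\geq N^\om(x)(1\vee|x-y|)$ for a random constant $N^\om(x)$.

Our first main result removes all of these restrictions. Set $\bar\theta:=\E[\theta]$ and
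\[
M:=2^{d+1}\max\big\{\norm\La_{L^p(\bbP)},\,\norm{1/\la}_{L^q(\bbP)},\,\norm\theta_{L^r(\bbP)},\,1/\bar\theta\big\}.
\]
Writing $\norm\cdot_{p,B}$ for the averaged $L^p$ norm on a ball $B$, let $N_1^\om(x)$ be the infimum of all $n\geq1$ such that
\begin{equation}\label{eq:good}
\norm{\La^\om}_{p,B}\vee\norm{1/\la^\om}_{q,B}\vee\norm{\theta^\om}_{r,B}\vee\norm{\theta^\om}_{1,B}^{-1}\leq M
\end{equation}
for every $B=B(x,R)$ with $R\geq n$. By the ergodic theorem, $\bbP$-a.s.\ this is finite for all $x$.

\begin{theorem}\label{thm:lower}
Suppose Assumptions~\ref{ass:ergodic} and~\ref{ass:moment} hold. There exist $c_1,c_2>0$, depending only on $d,p,q,r,M$, such that for $\bbP$-a.e.~$\om$, all $x,y\in\R^d$ and all $t>0$ with $|x-y|\vee\sqrt t\geq N_1^\om(x)$,
\begin{equation}\label{eq:lower}
p^\om_\theta(t,x,y)\geq c_1\,t^{-d/2}\exp\Big(-c_2\frac{|x-y|^2}t\Big).
\end{equation}
\end{theorem}

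In the constant speed case we may take $r=p$, and \eqref{eq:exponents} becomes the condition under which the upper estimate is proven in \cite[Corollary~4.1]{Tay}. Together, the two results extend Aronson's estimates to this setting.

\begin{corollary}\label{cor:two sided}
Suppose Assumption~\ref{ass:ergodic} holds with $\theta=\La$, and that $\La\in L^p(\bbP)$ and $1/\la\in L^q(\bbP)$ with $\frac1p+\frac1q<\frac2d$. There exist deterministic $c_1,\dots,c_4>0$ such that for $\bbP$-a.e.~$\om$ and every $x$, the following holds for all sufficiently large $t$ and all $y\in\R^d$:
\[
c_1\,t^{-d/2}\,\me^{-c_2|x-y|^2/t}\leq p^\om_\La(t,x,y)\leq c_3\,t^{-d/2}\,\me^{-c_4|x-y|^2/t}.
\]
\end{corollary}

\begin{remark}
\begin{enumerate}[(i)]
\item For general speed, \cite{CD15,Tay} assume that $\theta^r$, $\la^{-q}$ and $\La^{\tilde p}\theta^{1-\tilde p}$ are integrable with $\frac1r+\frac1q+\frac1{\tilde p-1}\frac{r-1}r<\frac2d$. By H\"older's inequality this implies Assumption~\ref{ass:moment} with $\frac1p=\frac1r+\frac1{\tilde p}\frac{r-1}r$.
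\item The radius $N_1^\om(x)$ involves only concentric balls, so its tail is easy to bound when mixing is available. Suppose, for example, that the range of dependence is finite and that $\La,1/\la,\theta$ have moments of orders $2\zeta p,2\zeta q,2\zeta r$ for some $\zeta>1$. Rosenthal's inequality, used as in \cite[Proposition~3.3]{Tay}, and a union bound over dyadic radii give $\bbP(N_1^\om(x)>n)\leq c\,n^{-d\zeta}$.
\end{enumerate}
\end{remark}

Our second main result identifies the constants. Let $\bar a$ be the homogenized matrix, whose definition is recalled in Section~\ref{sec:green}. Put $\Sigma:=2\bar a/\bar\theta$ and
\begin{equation}\label{eq:gauss}
\bar k_t(x,y):=\frac1{\bar\theta\sqrt{(2\pi t)^d\det\Sigma}}\exp\Big(-\frac{(x-y)\cdot\Sigma^{-1}(x-y)}{2t}\Big).
\end{equation}
A local limit theorem compares $p^\om_\theta$ with $\bar k$ when $|x-y|$ is of order $\sqrt t$. We show that the lower half of this comparison persists however large $|x-y|^2/t$ is.

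\begin{theorem}\label{thm:sharp}
Suppose Assumptions~\ref{ass:ergodic} and~\ref{ass:moment} hold. For $\bbP$-a.e.~$\om$ and every $\eps>0$ there exists $N_2^\om(\eps)<\infty$ such that for all $R\geq N_2^\om(\eps)$,
\begin{equation}\label{eq:sharp}
p^\om_\theta(t,x,y)\geq\bar k_t(x,y)\,\me^{-\eps R^2/t}\qquad\forall\,x,y\in B(0,R),\ t\in(0,R^2].
\end{equation}
\end{theorem}

Taking $R=3(|x-y|\vee\sqrt t)$ and renaming $\eps$, we see that for fixed $x$ and $\eps$,
\[
p^\om_\theta(t,x,y)\geq\bar k_t(x,y)\exp\Big(-\eps-\eps\frac{|x-y|^2}t\Big)
\]
whenever $|x-y|\vee\sqrt t$ is large enough. Neither the prefactor nor the matrix $\Sigma$ can be improved, since $\int\bar k_t(x,y)\theta^\om(y)\,dy\to1$ as $t\to\infty$, while $p^\om_\theta$ has mass at most one. For uniformly elliptic periodic coefficients, global estimates with the homogenized constants were obtained by Norris \cite{Nor97}.

The upper estimate for general speed in \cite{Tay} is expressed through the intrinsic metric
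\[
d^\om_\theta(x,y):=\sup\big\{\phi(y)-\phi(x):\phi\in C^1(\R^d),\ \nabla\phi\cdot a^\om\nabla\phi\leq\theta^\om\big\},
\]
and it is asked there when this metric is comparable to the Euclidean one. Letting $t\to0$ in \eqref{eq:sharp} gives one of the two inequalities at large distances, and both in the constant speed case.

\begin{corollary}\label{cor:metric}
Under Assumptions~\ref{ass:ergodic} and~\ref{ass:moment}, for $\bbP$-a.e.~$\om$,
\[
\limsup_{|y|\to\infty}\frac{d^\om_\theta(0,y)^2}{2\,y\cdot\Sigma^{-1}y}\leq1.
\]
If $\theta=\La$ then also $d^\om_\theta(0,y)\geq|y|$ for all $y$.
\end{corollary}

The method applies equally to the RCM. Consider conductances $a^\om(x,y)=a^\om(y,x)\in(0,\infty)$ on the nearest-neighbour edges of $\Z^d$ and weights $\theta^\om(x)\in(0,\infty)$, jointly stationary and ergodic. The walk has generator
\[
\mathcal L^\om u(x)=\frac1{\theta^\om(x)}\sum_{y\sim x}a^\om(x,y)\big(u(y)-u(x)\big),
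\]
and we again write $p^\om_\theta$ for its transition density with respect to $\theta^\om$. We say that the local limit theorem holds if, for some deterministic positive definite $\Sigma$ in \eqref{eq:gauss} and every $L>0$,
\begin{equation}\label{eq:llt}
\lim_{t\to\infty}\ \sup_{|x|\leq L\sqrt t}t^{d/2}\big|p^\om_\theta(t,0,x)-\bar k_t(0,x)\big|=0\qquad\bbP\text{-a.s.}
\end{equation}

\begin{theorem}\label{thm:rcm}
In the RCM, suppose that the inverse conductances are in $L^q(\bbP)$, that $\theta^\om(0)\in L^r(\bbP)$ with $\frac1q+\frac1r<\frac2d$, and that \eqref{eq:llt} holds. Then the conclusion of Theorem~\ref{thm:sharp} holds for $x,y\in\Z^d$. In particular, if the conductances are in $L^p(\bbP)$ and their inverses are in $L^q(\bbP)$ for some $p,q\in(1,\infty]$, then it holds
\begin{enumerate}[(i)]
\item for the constant speed walk, $\theta^\om(x)=\sum_{y\sim x}a^\om(x,y)$, if $\frac1p+\frac1q<\frac2d$;
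\item for the variable speed walk, $\theta^\om\equiv1$, if $\frac1p+\frac1q<\frac2{d-1}$ and $q>\frac d2$.
\end{enumerate}
\end{theorem}

Part (i) answers the question of \cite{AH21}, under the same moment condition as the upper estimate of \cite{ADS16b}. Our last result returns to $\R^d$ and shows that both inequalities in \eqref{eq:exponents} are needed, even near the diagonal. The cases of equality are not decided here.

\begin{theorem}\label{thm:optimal}
Let $p,q,r\in(1,\infty]$ satisfy $\frac1p+\frac1q>\frac2{d-1}$ or $\frac1q+\frac1r>\frac2d$. There is an environment satisfying Assumption~\ref{ass:ergodic}, with $\La\in L^p(\bbP)$, $1/\la\in L^q(\bbP)$ and $\theta\in L^r(\bbP)$, such that
\begin{equation}\label{eq:failure}
\liminf_{t\to\infty}\ \inf_{|y|\leq\sqrt t}t^{d/2}\,p^\om_\theta(t,0,y)=0\qquad\bbP\text{-a.s.}
\end{equation}
If $r=p$ and $\frac1p+\frac1q>\frac2d$, it can be chosen with $\la=\La=\theta$.
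\end{theorem}

Our proofs never connect $x$ to $y$ by small balls. We keep the two points fixed and vary the time. The tool is an inequality valid for every symmetric heat kernel: for $0<s<t\leq T$,
\begin{equation}\label{eq:intro}
\frac{p(t,x,y)}{\sqrt{p(s,x,x)\,p(s,y,y)}}\geq\bigg(\frac{p(T,x,y)}{\sqrt{p(s,x,x)\,p(s,y,y)}}\bigg)^{\frac{T-s}{t-s}}.
\end{equation}
If $T$ is of order $|x-y|^2$, then $p(T,x,y)$ is a near-diagonal quantity and the exponent is of order $|x-y|^2/t$. The on-diagonal terms need only a crude polynomial bound. Both inputs depend on the environment at the single scale $|x-y|$, where the ergodic theorem applies.

The idea behind \eqref{eq:intro} is to run the bridge of duration $T$ at a higher speed. It is suggested by the theory of entropic interpolation, in which the cost of a bridge splits into a kinetic energy and a Fisher information \cite{GLR17}. The dependence of this cost on time was studied, under curvature assumptions, by Conforti and Tamanini \cite{CT21}. We also use a comparison forwards in time. This is the continuous time form of an inequality conjectured by Blakley and Dixon and proven by Sa\u{g}lam \cite[Theorem~1.3]{Sag18}, also with entropy. We prove both comparisons by one computation.

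\medskip
\noindent\textbf{Notation and Structure of the Paper.} Balls $B(x,R)$ are open and Euclidean, and $B_R:=B(0,R)$. We write $\norm f_{p,B}:=(|B|^{-1}\int_B|f|^p\,dx)^{1/p}$ and $p_*:=p/(p-1)$. The letters $c,c'$ denote positive constants whose values may vary, while numbered constants are fixed. We often drop $\om$ from the notation. The law of the process started at $x$ is $\bfP_x$, and $p_U$ is the heat kernel of the process killed on leaving a ball $U$. Thus $p_V\leq p_U\leq p^\om_\theta$ for $V\subset U$.

Section~\ref{sec:comparison} proves \eqref{eq:intro} and its consequences in an abstract setting. Theorem~\ref{thm:lower} is proven in Section~\ref{sec:lower}, and Theorem~\ref{thm:sharp} and Corollary~\ref{cor:metric} in Section~\ref{sec:sharp}. Section~\ref{sec:rcm} treats the RCM, and Section~\ref{sec:optimal} contains the examples for Theorem~\ref{thm:optimal}.

\section{Time Comparison Method}\label{sec:comparison}

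In this section $(P_t)_{t\geq0}$ is a strongly continuous semigroup of self-adjoint, positivity preserving contractions on $L^2(\mu)$, for a $\sigma$-finite measure $\mu$. The inner product is denoted by $(\cdot,\cdot)$.

\subsection{An Entropy Inequality}

\begin{proposition}\label{prop:entropy}
Let $f,g\geq0$ satisfy $\norm f_2\norm g_2\leq1$, and set $m(t):=(f,P_tg)\in[0,1]$. Then
\begin{equation}\label{eq:entropy}
m(t)\geq m(T)^{\max\{T/t,\,t/T\}}\qquad\forall\,t,T>0.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $\norm f_2,\norm g_2\leq1$. Suppose first that $P_t=\me^{tL}$ on $\R^n$, where $L$ is a symmetric, negative semidefinite matrix with $L_{xy}\geq0$ for $x\neq y$, and that $f,g$ have strictly positive entries. Fix $t>0$. For $s\in[0,t]$ put $u=P_sf$ and $v=P_{t-s}g$. These vectors have positive entries, and $(u,v)=m(t)$ and $(u,Lv)=m'(t)$ for all $s$. Define
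\[
\Phi(s):=\sum_xu_xv_x\log\frac{u_x}{v_x}.
\]
Since $\partial_su=Lu$ and $\partial_sv=-Lv$,
\[
\Phi'(s)=\sum_x(vLu-uLv)_x\log\frac{u_x}{v_x}+(v,Lu)+(u,Lv)=-I(s)+2m'(t),
\]
where, by the symmetry of $L$,
\[
I(s)=\frac12\sum_{x\neq y}L_{xy}\,(u_xv_y-u_yv_x)\log\frac{u_xv_y}{u_yv_x}\geq0.
\]
We now use $(\alpha-\beta)\log(\alpha/\beta)\geq4(\sqrt\alpha-\sqrt\beta)^2$ and add the diagonal terms, which vanish. This gives
\[
I(s)\geq2\sum_{x,y}L_{xy}\big(\sqrt{u_xv_y}-\sqrt{u_yv_x}\big)^2=4(u,Lv)-4\big(\sqrt{uv},L\sqrt{uv}\big)\geq4m'(t).
\]
The two lower bounds on $I$ show that $-\Phi'(s)\geq2|m'(t)|$.

On the other hand, Jensen's inequality for the probability vector $fP_tg/m(t)$ gives
\[
\Phi(0)=\sum_xf_x(P_tg)_x\log\frac{f_x}{(P_tg)_x}\leq m(t)\log\frac{\norm f_2^2}{m(t)}\leq m(t)\log\frac1{m(t)}.
\]
Exchanging $f$ and $g$, the same bound holds for $-\Phi(t)$. Integrating $-\Phi'$ over $[0,t]$ therefore yields
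\[
t\,|m'(t)|\leq m(t)\log\frac1{m(t)}.
\]
For $\varphi:=-\log m$ this reads $t|\varphi'|\leq\varphi$. So $t\varphi(t)$ is nondecreasing and $\varphi(t)/t$ is nonincreasing, which is \eqref{eq:entropy}.

Inequality \eqref{eq:entropy} is preserved under pointwise limits of $m$, so it extends to nonnegative vectors $f,g$. In the general case, let $h>0$ and $L_h:=(P_h-1)/h$. Let $\Pi$ be the orthogonal projection onto the span of the indicators of finitely many disjoint sets of finite positive measure. In the basis of normalized indicators, $\Pi L_h\Pi$ is a matrix of the type considered above, and $\Pi f,\Pi g$ are nonnegative vectors of norm at most one. Hence $t\mapsto(\Pi f,\me^{t\Pi L_h\Pi}\Pi g)$ satisfies \eqref{eq:entropy}. The projections $\Pi$ form a net that converges strongly to the identity, and $L_h$ is bounded. So $t\mapsto(f,\me^{tL_h}g)$ satisfies \eqref{eq:entropy} too. Finally, $\me^{tL_h}\to P_t$ strongly as $h\to0$, by the spectral theorem.
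\end{proof}

\subsection{Pointwise Estimates}

By a \emph{heat kernel} we mean a finite, nonnegative, symmetric integral kernel $p(t,x,y)$ of such a semigroup which satisfies the Chapman--Kolmogorov equation at every pair of points.

\begin{corollary}\label{cor:three}
Let $p$ be a heat kernel, $0<s<t\wedge T$, and let $D>0$ satisfy $D^2\geq p(s,x,x)\,p(s,y,y)$. Then
\[
1\geq\frac{p(t,x,y)}D\geq\Big(\frac{p(T,x,y)}D\Big)^\gamma,\qquad\gamma:=\max\Big\{\frac{T-s}{t-s},\frac{t-s}{T-s}\Big\}.
\]
\end{corollary}

\begin{proof}
Take $f=D^{-1/2}p(s/2,x,\cdot)$ and $g=D^{-1/2}p(s/2,y,\cdot)$ in Proposition~\ref{prop:entropy}. Then $\norm f_2\norm g_2\leq1$ and $m(t-s)=p(t,x,y)/D$.
\end{proof}

We will only have bounds of the form $D=As^{-\nu}$, so a single application of this corollary would lose a factor $\log(1/t)$ in the exponent. Applying it infinitesimally avoids the loss.

\begin{proposition}\label{prop:backward}
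Let $p$ be a heat kernel, $T\in(0,\frac12]$, $A\geq1$, $\nu>0$ and $Q\geq0$. Suppose that two points $x,y$ satisfy
\[
p(s,x,x)\vee p(s,y,y)\leq As^{-\nu}\quad\forall\,s\in(0,T],\qquad p(T,x,y)\geq\me^{-Q/T}.
\]
Then for all $t\in(0,T]$,
\[
p(t,x,y)\geq\exp\Big(-\frac{Q+\eta}t\Big),\qquad\eta:=2TQ+4T\log\big(A(\me/T)^{2\nu}\big).
\]
\end{proposition}

\begin{proof}
The function $t\mapsto p(t,x,y)$ is positive on $(0,\infty)$ by Corollary~\ref{cor:three}, and smooth by the spectral theorem. Let $\varphi(t):=-\log p(t,x,y)$. By Corollary~\ref{cor:three}, for each $s\in(0,T]$ the function
\[
t\mapsto(t-s)\big(\varphi(t)+\log(As^{-\nu})\big)
\]
is nondecreasing on $(s,\infty)$. We differentiate in $t$ and then choose $s=t^2$. For $t\leq T$ this gives $t(1-t)\varphi'(t)+\varphi(t)\geq-\log(At^{-2\nu})$, and hence
\[
\frac d{dt}\,\frac{t\varphi(t)}{1-t}=\frac{t(1-t)\varphi'(t)+\varphi(t)}{(1-t)^2}\geq-4\log(At^{-2\nu}).
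\]
Integrating from $t$ to $T$,
\[
\frac{t\varphi(t)}{1-t}\leq\frac Q{1-T}+4\int_0^T\log(Au^{-2\nu})\,du\leq Q+\eta.
\]
Since $Q+\eta\geq0$, we conclude that $t\varphi(t)\leq Q+\eta$.
\end{proof}

\subsection{A Criterion for the Sharp Estimate}

The error $\eta$ tends to zero with $T$, whatever the values of $A$ and $\nu$. This is why the homogenized constants survive. The following statement is deterministic and applies both on $\R^d$ and on $\Z^d$.

\begin{proposition}\label{prop:criterion}
Fix an environment, and suppose that the killed heat kernels have the following properties.
\begin{enumerate}
\item[\textup{(D)}] For every $K\geq2$ there exist $A\geq1$ and $\nu>0$ such that for all large $R$,
\[
R^d\,p_{B_{KR}}(R^2s,x,x)\leq As^{-\nu}\qquad\forall\,x\in B_R,\ s\in(0,1].
\]
\item[\textup{(N)}] For every $\eps>0$ there exists $K\geq2$ such that for every $T\in(0,1)$ and all large $R$,
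\[
p_{B_{KR}}(t,x,y)\geq\me^{-\eps}\,\bar k_t(x,y)\qquad\forall\,x,y\in B_R,\ t\in[TR^2,R^2].
\]
\end{enumerate}
Then for every $\eps>0$, estimate \eqref{eq:sharp} holds for all large $R$.
\end{proposition}

\begin{proof}
Given $\eps$, take $K$ from (N), and then $A,\nu$ from (D). Write $\bar k_t(x,y)=b\,t^{-d/2}\me^{-Q(x-y)/t}$ with $Q(z):=\frac12z\cdot\Sigma^{-1}z$. Choose $T\in(0,\frac12]$ so small that $\me^{-\eps}b\,T^{-d/2}\geq1$,
\[
2T\max_{|z|\leq2}Q(z)+4T\log\big(A(\me/T)^{2\nu}\big)\leq\frac\eps2,\qquad\text{and}\qquad b\,t^{-d/2}\leq\me^{\eps/(2t)}\quad\forall\,t\leq T.
\]
The function $\tilde p(t,x,y):=R^dp_{B_{KR}}(R^2t,Rx,Ry)$ is a heat kernel for the rescaled measure. By scaling, it suffices to show that for large $R$,
\[
\tilde p(t,x,y)\geq\bar k_t(x,y)\,\me^{-\eps/t}\qquad\forall\,x,y\in B_1,\ t\in(0,1].
\]
For $t\in[T,1]$ this follows from (N). Moreover, (N) and the choice of $T$ give $\tilde p(T,x,y)\geq\me^{-Q(x-y)/T}$. So for $t\leq T$, Proposition~\ref{prop:backward} yields
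\[
\tilde p(t,x,y)\geq\exp\Big(-\frac{Q(x-y)+\eps/2}t\Big)\geq\bar k_t(x,y)\,\me^{-\eps/t}.\qedhere
\]
\end{proof}

\section{Gaussian Lower Estimate}\label{sec:lower}

This section is deterministic. We fix coefficients on $\R^d$ with the ellipticity and local boundedness of Assumption~\ref{ass:ergodic}, and write $d\mu=\theta\,dx$. Let $p,q,r$ satisfy \eqref{eq:exponents}. Since those inequalities are strict, we may assume from now on that $p,q,r<\infty$.

On a ball $U$ the operator is uniformly elliptic, so the killed form has domain $H_0^1(U)$. By the De Giorgi--Nash--Moser theory (see \cite{Stu96}), $p_U$ is continuous on $(0,\infty)\times U\times U$ and is a heat kernel in the sense of Section~\ref{sec:comparison}. Let $P^U_t$ be its semigroup and $G_U:=\int_0^\infty P_t^U\,dt$. For bounded $f$, the function $u=G_Uf\in H_0^1(U)$ is the weak solution of $-\nabla\cdot a\nabla u=\theta f$, and it is continuous in $U$. We call $u$ \emph{harmonic} if $\nabla\cdot a\nabla u=0$ weakly.

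Theorem~\ref{thm:lower} will follow from an estimate which only involves averages over two concentric balls.

\begin{proposition}\label{prop:one scale}
Suppose that \eqref{eq:good} holds for $B=B(x_0,R)$ and for $B=B(x_0,4R)$. Then there exists $c_5=c_5(d,p,q,r,M)$ such that
\[
p_{B(x_0,4R)}(t,x,y)\geq t^{-d/2}\,\me^{-c_5R^2/t}\qquad\forall\,x,y\in B(x_0,R),\ t\in(0,R^2].
\]
\end{proposition}

\subsection{On-Diagonal Bound}

Define $\kappa$ and $\nu$ by
\begin{equation}\label{eq:kappa}
\frac1\kappa=r_*\Big(1+\frac1q-\frac2d\Big),\qquad\nu=\frac\kappa{\kappa-1}.
\end{equation}
The condition $\frac1q+\frac1r<\frac2d$ says exactly that $\kappa>1$. Hence $\nu\in(1,\infty)$.

\begin{lemma}\label{lem:diagonal}
Let $U=B_K$ and suppose $\norm{1/\la}_{q,U}\vee\norm\theta_{r,U}\leq M$. There exist $c_6,c_7,c_8>0$, depending only on $d,q,r,K,M$, such that for all $t>0$ and $x,y\in U$,
\begin{equation}\label{eq:diagonal}
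p_U(t,x,y)\leq c_6\,t^{-\nu}\me^{-c_7t},\qquad|\partial_tp_U(t,x,y)|\leq c_6\,t^{-\nu-1},
\end{equation}
and such that for every ball $V\subset U$,
\begin{equation}\label{eq:exit}
\norm{G_Vf}_\infty\leq c_8\,|V|^{1/(\nu r_*)}\norm f_\infty.
\end{equation}
\end{lemma}

\begin{proof}
Let $\varrho:=2q/(q+1)\in(1,2)$. Its Sobolev conjugate is $2\kappa r_*$. For $u\in H_0^1(U)$, the inequalities of H\"older and Sobolev give
\begin{equation}\label{eq:sobolev}
\begin{split}
\norm u_{L^{2\kappa}(\mu)}^2&\leq\norm\theta_{L^r(U)}^{1/\kappa}\norm u_{L^{2\kappa r_*}(U)}^2\leq c\,\norm\theta_{L^r(U)}^{1/\kappa}\norm{\nabla u}_{L^\varrho(U)}^2\\
&\leq c\,\norm\theta_{L^r(U)}^{1/\kappa}\norm{1/\la}_{L^q(U)}\,\cE(u,u)=:S\,\cE(u,u).
\end{split}
\end{equation}
By Varopoulos' theorem \cite[Theorem~2.4.2]{Dav89}, such an inequality for a Dirichlet form implies
\begin{equation}\label{eq:varopoulos}
p_U(t,x,y)\leq\big(c(\nu)\,S/t\big)^\nu.
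\end{equation}
H\"older's inequality and \eqref{eq:sobolev} also give $\norm u_{L^2(\mu)}^2\leq\mu(U)^{1/\nu}S\,\cE(u,u)$, so $\norm{P_t^U}_{2\to2}\leq\me^{-ct}$. By the spectral theorem, $\norm{\partial_tP_t^U}_{2\to2}\leq1/t$. Now \eqref{eq:diagonal} follows by writing $P_t^U=P^U_{t/4}P^U_{t/2}P^U_{t/4}$, using \eqref{eq:varopoulos} for the outer factors and these $L^2$ bounds for the middle one. Finally,
\[
G_V1\leq\int_0^\infty1\wedge\big(c\,\mu(V)\,t^{-\nu}\big)\,dt\leq c\,\mu(V)^{1/\nu},
\]
and $\mu(V)\leq c\,|V|^{1/r_*}$. This proves \eqref{eq:exit}.
\end{proof}

\subsection{Green's Function Bound}

The first condition in \eqref{eq:exponents} enters only through the following result of Bella and Sch\"affner.

\begin{proposition}[{\cite[Theorems~1 and~2]{BS21}}]\label{prop:harnack}
Let $p,q\in(1,\infty]$ satisfy $\frac1p+\frac1q<\frac2{d-1}$. For every $M'$ there exists $H=H(d,p,q,M')>1$ with the following property. If $B=B(x,2\rho)$ satisfies $\norm\La_{p,B}\norm{1/\la}_{q,B}\leq M'$, and $u$ is harmonic in a neighbourhood of $\overline B$, then
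\[
\sup_{B(x,\rho)}|u|\leq H\norm u_{1,B}.
\]
If in addition $u\geq0$ in $B$, then $\sup_{B(x,\rho)}u\leq H\inf_{B(x,\rho)}u$.
\end{proposition}

\begin{lemma}\label{lem:green}
Let $U=B_4$ satisfy \eqref{eq:good}. There exists $c_9=c_9(d,p,q,M)>0$ such that for all bounded $f\geq0$,
\[
\inf_{B_1}G_Uf\geq c_9\int_{B_1}f\,d\mu.
\]
\end{lemma}

\begin{proof}
We may assume that $f$ vanishes outside $B_1$. Then $u:=G_Uf$ is nonnegative and superharmonic in $U$, and harmonic in $U\setminus\overline{B_1}$. The annulus $\mathcal A:=\{\frac32\leq|x|\leq\frac72\}$ is connected since $d\geq2$. We apply Proposition~\ref{prop:harnack} with $\rho=\frac18$ on a fixed finite cover of $\mathcal A$, and then the minimum principle, to get
\[
\sup_{\mathcal A}u\leq c\inf_{\mathcal A}u\leq c\inf_{B_1}u.
\]
Let $\eta\in C_c^\infty(B_3)$ equal one on $B_2$. By the Cauchy--Schwarz and Caccioppoli inequalities,
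\[
\int f\,d\mu=\cE(u,\eta)\leq\cE(\eta,\eta)^{1/2}\Big(\int_{B_3\setminus B_2}\nabla u\cdot a\nabla u\,dx\Big)^{1/2}\leq c\,\sup_{\mathcal A}u\int_U\La\,dx.
\]
The two displays give the claim.
\end{proof}

\subsection{Off-Diagonal Estimate}

\begin{proof}[Proof of Proposition~\ref{prop:one scale}]
By translation and scaling we take $x_0=0$, $R=1$ and $U=B_4$. Fix an integer $j>\nu$. Since $\mu(B_1)\geq|B_1|/M$, iterating Lemma~\ref{lem:green} gives $\inf_{B_1}G_U^jf\geq c\int_{B_1}f\,d\mu$ for bounded $f\geq0$. The operator $G_U^j$ has the kernel $\frac1{(j-1)!}\int_0^\infty t^{j-1}p_U(t,x,y)\,dt$, which is continuous by \eqref{eq:diagonal} and dominated convergence. Therefore
\[
\int_0^\infty t^{j-1}p_U(t,x,y)\,dt\geq c\qquad\forall\,x,y\in B_1.
\]
By \eqref{eq:diagonal} there exists $T_0=T_0(d,p,q,r,M)\in(0,\frac12)$ such that the times outside $[T_0,1/T_0]$ contribute at most half of this lower bound. So for each pair $x,y\in B_1$ there is a time $T_1\in[T_0,1/T_0]$ with $p_U(T_1,x,y)\geq c$.

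We apply Corollary~\ref{cor:three} with $T=T_1$, $s=T_0/2$ and $D=c_6s^{-\nu}$. For $t\in[\frac12,1]$ the exponent $\gamma$ is at most $2/T_0^2$, so $p_U(t,x,y)\geq c$ for these $t$. Proposition~\ref{prop:backward} with $T=\frac12$ covers the remaining times. Altogether $p_U(t,x,y)\geq\me^{-c/t}$ for $t\in(0,1]$. The result follows because $t^{-d/2}\leq\me^{d/(2t)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Apply Proposition~\ref{prop:one scale} with $x_0=x$ and $R=2(|x-y|\vee\sqrt t)>N_1^\om(x)$, and note that $R^2/t\leq4+4|x-y|^2/t$.
\end{proof}

\section{Sharp Constants}\label{sec:sharp}

Throughout this section Assumptions~\ref{ass:ergodic} and~\ref{ass:moment} hold. To verify property (N) we need a local limit theorem for the killed diffusion. Our moment condition is weaker than that of \cite{CD15}, and we need uniformity in both endpoints, so we give a proof.

We use the ergodic theorem in the following form \cite[Theorem~7.2]{JKO94}: if $F\in L^1(\bbP)$, then $\bbP$-a.s.\ the rescaled field $F_R:=F^\om(R\,\cdot)$ converges to $\E[F]$ weakly in $L^1_{\mathrm{loc}}(\R^d)$ as $R\to\infty$.

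\subsection{Homogenization of the Green's Operator}\label{sec:green}

We first recall the corrector, cf.\ \cite{JKO94,CD16}. Consider random variables of the form $\phi(\om)=\int\psi(\tau_x\om)\eta(x)\,dx$ with $\psi\in L^\infty(\bbP)$ and $\eta\in C_c^\infty(\R^d)$. Their gradients $D\phi:=\nabla\phi^\om(0)$ are bounded and have mean zero. Let $\mathcal H_{\mathrm{pot}}$ be the closed span of these gradients in the Hilbert space of random vectors with norm $\E[F\cdot aF]^{1/2}$. This norm controls the $L^1(\bbP)$ norms of $F$ and $aF$, because $1/\la$ and $\La$ are integrable.

For $\xi\in\R^d$ let $F^\xi$ be the element of $\xi+\mathcal H_{\mathrm{pot}}$ orthogonal to $\mathcal H_{\mathrm{pot}}$, and define $\bar a\xi:=\E[aF^\xi]$. Then $\E[F^\xi]=\xi$ and $\xi'\cdot\bar a\xi=\E[F^{\xi'}\cdot aF^\xi]$. So $\bar a$ is symmetric, and $\xi\cdot\bar a\xi\geq|\xi|^2/\E[1/\la]$. Almost every realization of $F^\xi$ is an $L^1_{\mathrm{loc}}$ limit of gradients and has locally finite energy. Hence it equals $\nabla w^\xi$ for some $w^\xi\in H^1_{\mathrm{loc}}(\R^d)$. By stationarity, the orthogonality relation says that $w^\xi$ is a.s.\ harmonic.

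Fix an environment for which these properties hold for $\xi=e_1,\dots,e_d$, and for which the ergodic theorem holds for $\La^p$, $\la^{-q}$, $\theta^r$, $\theta$, $F^{e_i}$ and $aF^{e_i}$. Fix also a ball $U=B_K$. We write $p_U^R$ and $G_U^R$ for the killed kernel and Green's operator of the coefficients $a_R,\theta_R$, so that
\begin{equation}\label{eq:scaling}
p_U^R(t,x,y)=R^d\,p_{B_{KR}}(R^2t,Rx,Ry).
\end{equation}
For all large $R$, Lemma~\ref{lem:diagonal} applies to them with constants independent of $R$.

\begin{lemma}\label{lem:equi}
Let $\mathcal S_R$ be the set of $u\in H^1(U)$ such that $|u|\leq1$ and $-\nabla\cdot a_R\nabla u=\theta_Rf$ in $U$ for some $f$ with $|f|\leq1$. Then for every $x\in U$,
\[
\lim_{\rho\to0}\ \limsup_{R\to\infty}\ \sup_{u\in\mathcal S_R}\ \osc_{B(x,\rho)}u=0.
\]
\end{lemma}

\begin{proof}
Let $V=B(x,\delta)\subset U$. By \eqref{eq:exit}, $|G_V^Rf|\leq c\,\delta^{d/(\nu r_*)}$. The function $h:=u-G_V^Rf$ is harmonic in $V$ and satisfies $|h|\leq c$. Fix an integer $j\geq1$. For large $R$, the ergodic theorem shows that Proposition~\ref{prop:harnack} applies with $M'=M^2$ on each ball $B(x,2^{-i}\delta)$, $1\leq i\leq j$. Applied to $h$ minus its infimum over the ball, it reduces the oscillation by a factor $1-1/H$ when the radius is halved. Hence
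\[
\osc_{B(x,2^{-j-1}\delta)}u\leq c\,\delta^{d/(\nu r_*)}+c\,(1-1/H)^j
\]
for all large $R$. This is arbitrarily small for suitable $\delta$ and $j$.
\end{proof}

By the Arzel\`a--Ascoli argument, if $R_n\to\infty$ and $u_n\in\mathcal S_{R_n}$, then a subsequence of $(u_n)$ converges locally uniformly in $U$ to a continuous function. This compactness lets us use Tartar's method of oscillating test functions, although the fluxes are not bounded in $L^2$. Let $\bar G_U$ be the Green's operator of $\bar\theta^{-1}\nabla\cdot\bar a\nabla$ in $U$ with zero boundary values.

\begin{lemma}\label{lem:homog}
Let $R_n\to\infty$. Suppose that $f_n$ are uniformly bounded and converge locally uniformly in $U$ to a continuous function $f$. Then $G_U^{R_n}f_n\to\bar G_Uf$ locally uniformly in $U$.
\end{lemma}

\begin{proof}
Write $a_n,\theta_n$ for the rescaled coefficients and $u_n:=G_U^{R_n}f_n$. By \eqref{eq:exit} the functions $u_n$ are uniformly bounded. So are their energies $\int\nabla u_n\cdot a_n\nabla u_n=\int\theta_nf_nu_n$. By H\"older's inequality, $u_n$ is bounded in $W_0^{1,\varrho}(U)$ with $\varrho=2q/(q+1)$, and $a_n\nabla u_n$ is bounded in $L^{2p/(p+1)}(U)$. Both exponents exceed one. Using Lemma~\ref{lem:equi}, from any subsequence we can extract a further one along which $u_n\to u$ locally uniformly and weakly in $W_0^{1,\varrho}(U)$, and $a_n\nabla u_n\to\sigma$ weakly. Then
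\begin{equation}\label{eq:limit flux}
\int\sigma\cdot\nabla\eta\,dx=\bar\theta\int f\eta\,dx\qquad\forall\,\eta\in C_c^\infty(U).
\end{equation}

Let $\xi=e_i$ and $\ell(x):=\xi\cdot x$. Let $w_n$ be the function $R_n^{-1}w^\xi(R_n\,\cdot)$ minus its mean over $B_{2K}$. By the ergodic theorem, $\nabla w_n\to\xi$ and $a_n\nabla w_n\to\bar a\xi$ weakly in $L^1(B_{2K})$. By Rellich's theorem, $w_n\to\ell$ in $L^1(B_{2K})$. Proposition~\ref{prop:harnack} then bounds $w_n$ uniformly on $U$, and Lemma~\ref{lem:equi} shows that $w_n\to\ell$ locally uniformly in $U$.

We test the equation for $u_n$ with $\eta w_n$ and the equation for $w_n$ with $\eta u_n$. Subtracting,
\[
\int w_n\nabla\eta\cdot a_n\nabla u_n\,dx-\int u_n\nabla\eta\cdot a_n\nabla w_n\,dx=\int\theta_nf_n\eta w_n\,dx.
\]
Each integrand is the product of a uniformly convergent factor and a factor that converges weakly in $L^1$. Passing to the limit, and using \eqref{eq:limit flux} with the test function $\eta\ell$, we obtain
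\[
\int\ell\,\nabla\eta\cdot\sigma\,dx-\int u\,\nabla\eta\cdot\bar a\xi\,dx=\int\sigma\cdot\nabla(\eta\ell)\,dx.
\]
That is, $\int\eta\,\xi\cdot\bar a\nabla u\,dx=\int\eta\,\xi\cdot\sigma\,dx$. Hence $\sigma=\bar a\nabla u$.

It follows that $v:=u-\bar G_Uf\in W_0^{1,\varrho}(U)$ solves $\nabla\cdot\bar a\nabla v=0$. For $\psi\in C_c^\infty(U)$, the function $\bar G_U\psi$ is smooth on $\overline U$ and vanishes on $\partial U$, so it is an admissible test function. This gives $\int v\psi\,dx=0$. Thus $u=\bar G_Uf$, and the whole sequence converges.
\end{proof}

\subsection{Local Limit Theorem for the Killed Diffusion}

Let $\bar k^U_t(x,y)$ be $1/\bar\theta$ times the transition density of Brownian motion with covariance matrix $\Sigma$, killed on leaving $U$.

\begin{proposition}\label{prop:killed llt}
As $R\to\infty$, $p_U^R(t,x,y)\to\bar k^U_t(x,y)$ locally uniformly on $(0,\infty)\times U\times U$.
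\end{proposition}

\begin{proof}
The function $u=p_U^R(t,\cdot,y)$ solves $\nabla\cdot a_R\nabla u=\theta_R\,\partial_tu$. By \eqref{eq:diagonal}, for each $t_0>0$ a fixed multiple of it lies in $\mathcal S_R$ for all $t\geq t_0$ and $y\in U$. Lemma~\ref{lem:equi} and symmetry control the oscillation in $x$ and $y$, and \eqref{eq:diagonal} controls it in $t$. So every sequence $R_n\to\infty$ has a subsequence along which $p_U^{R_n}$ converges locally uniformly to a continuous function $\tilde p$.

Fix $x\in U$ and $f\in C_c(U)$, and set
\[
h(t):=\bar\theta\int_U\big(\tilde p(t,x,y)-\bar k_t^U(x,y)\big)f(y)\,dy.
\]
The integrals $\int p_U^{R_n}(t,x,y)f(y)\theta_{R_n}(y)\,dy$ converge to $\bar\theta\int\tilde p(t,x,y)f(y)\,dy$. They are bounded by $c\,\me^{-c_7t}$, by contractivity for $t\leq1$ and by \eqref{eq:diagonal} for $t\geq1$. Dominated convergence and $j$ applications of Lemma~\ref{lem:homog} give
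\[
\int_0^\infty\frac{t^{j-1}}{(j-1)!}\,h(t)\,dt=\lim_{n\to\infty}(G_U^{R_n})^jf(x)-\bar G_U^jf(x)=0\qquad\forall\,j\geq1.
\]
The function $h$ is bounded, continuous and decays exponentially. Its Laplace transform is therefore analytic in a half-plane containing zero, and all its derivatives vanish at zero. Hence $h\equiv0$, and so $\tilde p=\bar k^U$.
\end{proof}

\subsection{Sharp Estimate and the Intrinsic Metric}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We check the hypotheses of Proposition~\ref{prop:criterion}. Property (D) follows from \eqref{eq:scaling} and Lemma~\ref{lem:diagonal}.

For $x,y\in B_1$ and $t\leq1$, the ratio $\bar k_t^{B_K}(x,y)/\bar k_t(x,y)$ is the probability that the Brownian bridge from $x$ to $y$ of duration $t$ stays in $B_K$. By scaling, this is at least the probability that the bridge from $0$ to $0$ of duration one stays in $B_{K-1}$. Choose $K$ so that the latter exceeds $\me^{-\eps/2}$. For every $T\in(0,1)$ the kernel $\bar k$ is bounded away from zero on $[T,1]\times B_1\times B_1$, so Proposition~\ref{prop:killed llt} gives (N).
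\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:metric}]
Let $\phi$ be admissible in the definition of $d_\theta^\om$, and put $V=B(0,\delta)$ and $W=B(y,\delta)$ with $\delta<|y|$. The Davies--Gaffney inequality \cite{Dav92} states that
\[
\int_V\int_Wp^\om_\theta(t,v,w)\,d\mu(w)\,d\mu(v)\leq\sqrt{\mu(V)\mu(W)}\,\exp\Big(-\frac{(\inf_W\phi-\sup_V\phi)_+^2}{4t}\Big).
\]
If $R:=2|y|\geq N_2^\om(\eps)$, we bound the left-hand side from below by \eqref{eq:sharp}. We take logarithms, multiply by $4t$, and let $t\to0$ and then $\delta\to0$. This gives
\[
\big(\phi(y)-\phi(0)\big)_+^2\leq2\,y\cdot\Sigma^{-1}y+16\,\eps|y|^2,
\]
which proves the first claim. If $\theta=\La$, every linear function of slope one is admissible, which proves the second.
\end{proof}

\section{The Random Conductance Model}\label{sec:rcm}

In this section we work on $\Z^d$ under the hypotheses of Theorem~\ref{thm:rcm}, and we may again take $q,r<\infty$. By the ergodic theorem, $\bbP$-a.s.,
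\begin{equation}\label{eq:riemann}
R^{-d}\sum_{z\in\Z^d}\theta(z)F(z/R)\longrightarrow\bar\theta\int_{\R^d}F\,dx\qquad\text{as }R\to\infty,
\end{equation}
uniformly over any equicontinuous family of functions $F$ with a common Gaussian upper bound on $|F|$.

The local limit theorem \eqref{eq:llt} concerns one starting point and is uniform in the endpoint. By reversibility, it yields a weaker statement that is uniform in the starting point.

\begin{lemma}\label{lem:tv}
For $\bbP$-a.e.~$\om$, all $K>0$ and all $0<t_0<t_1$,
\[
\lim_{R\to\infty}\ \sup_{|x|\leq KR}\ \sup_{t_0\leq t/R^2\leq t_1}\ \sum_{z\in\Z^d}\big|p^\om_\theta(t,x,z)-\bar k_t(x,z)\big|\,\theta(z)=0.
\]
\end{lemma}

\begin{proof}
We have $\sum_zp_\theta^\om(t,x,z)\theta(z)\leq1$, while $\sum_z\bar k_t(x,z)\theta(z)\to1$ uniformly by \eqref{eq:riemann}. So it suffices to treat the positive part $(\bar k-p_\theta^\om)_+$. For integers $n,L\geq1$ define
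\[
g_{n,L}(\om):=\sup_{t\geq n}\ \sup_{|x|\leq L\sqrt t}t^{d/2}\big(\bar k_t(0,x)-p_\theta^\om(t,0,x)\big)_+.
\]
These random variables are uniformly bounded, and $g_{n,L}\to0$ a.s.\ as $n\to\infty$ by \eqref{eq:llt}. Since $p_\theta^\om(t,x,z)=p_\theta^{\tau_z\om}(t,0,x-z)$, for large $R$ we have
\[
\sum_{|z-x|\leq L\sqrt t}\big(\bar k_t(x,z)-p_\theta^\om(t,x,z)\big)_+\theta(z)\leq(t_0R^2)^{-d/2}\sum_{|z|\leq(K+L\sqrt{t_1})R}\theta(z)\,g_{n,L}(\tau_z\om).
\]
By the ergodic theorem, the right-hand side converges to $c(d,K,L,t_0,t_1)\,\E[\theta(0)g_{n,L}]$, and this tends to zero as $n\to\infty$. The remaining terms sum to at most $L^{-2}\sum_zt^{-1}|z-x|^2\,\bar k_t(x,z)\theta(z)$. By \eqref{eq:riemann} this is at most $c/L^2$ for large $R$. Let $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rcm}]
Again we verify the hypotheses of Proposition~\ref{prop:criterion}. The Sobolev inequality holds for finitely supported functions on $\Z^d$, so \eqref{eq:sobolev} remains true with sums in place of integrals. For $U=B_{KR}$ and large $R$, the ergodic theorem and \eqref{eq:kappa} give
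\[
S\leq c\,R^{d/(r\kappa)+d/q}=c\,R^{2-d/\nu}.
\]
Thus (D) follows from \eqref{eq:varopoulos}.

For (N), fix $K\geq4$ and $T\in(0,1)$. Let $U=B_{KR}$, $x,y\in B_R$, and $t=uR^2$ with $u\in[\frac T2,\frac12]$. In the rest of the proof, constants depend only on $d,\Sigma,\bar\theta$, and $o(1)$ refers to $R\to\infty$, uniformly in $x,y,u$. Let $\sigma$ be the exit time from $U$. The strong Markov property, Lemma~\ref{lem:tv} and \eqref{eq:riemann} give
\begin{align*}
\bfP_x(\sigma\leq t)&\leq\bfP_x\big(X_{2t}\notin B_{KR/2}\big)+\sup_{KR\leq|z|\leq KR+1}\ \sup_{t\leq s\leq2t}\bfP_z\big(X_s\in B_{KR/2}\big)\\
&\leq c\,\me^{-c_{10}K^2/u}+o(1).
\end{align*}
Put $F_x(z):=p_U(t,x,z)\wedge\bar k_t(x,z)$. Since $\sum_z(p^\om_\theta-p_U)(t,x,z)\,\theta(z)\leq\bfP_x(\sigma\leq t)$, Lemma~\ref{lem:tv} shows that
\[
\sum_z\big(\bar k_t(x,z)-F_x(z)\big)\theta(z)\leq c\,\me^{-c_{10}K^2/u}+o(1),
\]
and likewise with $y$ in place of $x$. Moreover $0\leq F_x\leq\bar k_t(x,\cdot)\leq c\,t^{-d/2}$. Therefore
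\begin{align*}
p_U(2t,x,y)&\geq\sum_zF_x(z)F_y(z)\theta(z)\\
&\geq\sum_z\bar k_t(x,z)\bar k_t(z,y)\theta(z)-c\,t^{-d/2}\big(\me^{-c_{10}K^2/u}+o(1)\big).
\end{align*}
By \eqref{eq:riemann}, the last sum equals $\bar k_{2t}(x,y)+t^{-d/2}o(1)$. Since $\bar k_{2t}(x,y)\geq c\,t^{-d/2}\me^{-c_{11}/u}$, we arrive at
\[
\frac{p_U(2t,x,y)}{\bar k_{2t}(x,y)}\geq1-c\,\exp\Big(-\frac{c_{10}K^2-c_{11}}u\Big)-o(1).
\]
As $u\leq\frac12$, the middle term can be made arbitrarily small by a choice of $K$ that does not depend on $T$. This proves (N).

Finally, \eqref{eq:llt} holds in case (i) by \cite[Theorem~1.11]{ADS16a}, and in case (ii) by \cite[Theorem~4]{BS22}. We take $r=p$ in the first case and $r=\infty$ in the second.
\end{proof}

\section{Optimality of the Moment Condition}\label{sec:optimal}

We prove Theorem~\ref{thm:optimal} with two kinds of obstacles. A trap holds the process for too long, and a wire carries it too far. Related lattice examples appear in \cite[Theorem~5.4]{ADS16a} and \cite{DF20}.

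Let $m=d$ for traps and $m=d-1$ for wires, and write $x'\in\R^m$ for the last $m$ coordinates of $x\in\R^d$. For $n\geq1$ let $R_n:=2^n$, and let $\Pi_n$ be independent Poisson processes on $\R^m$ with intensities $R_n^{-m}$. Their union is locally finite.

The \emph{level} of $x\in\R^d$ is the largest $n$ with $\dist(x',\Pi_n)<2$, if there is one. A point of level $n$ is a \emph{core} point if $\dist(x',\Pi_n)<1$, and a \emph{shell} point otherwise. At points without a level we set $a=I$ and $\theta=1$. Elsewhere, $a$ and $\theta$ will depend only on the level and the type of the point. We let $\la$ and $\La$ be the extreme eigenvalues of $a$. Any such environment satisfies Assumption~\ref{ass:ergodic}, and
\begin{equation}\label{eq:level}
\bbP(0\text{ has level }n)\leq c\,R_n^{-m}.
\end{equation}

Call $z\in\Pi_n$ \emph{isolated} if no other point of $\bigcup_{j\geq n}\Pi_j$ lies within distance $4$ of it. In that case every $x$ with $|x'-z|<2$ has level $n$, and it is a core point exactly when $|x'-z|<1$. Define
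\[
h_n(y'):=\bfP_y\big(3<|X_{R_n^2}-y|\leq R_n\big),\qquad y\in\R^d.
\]
The right-hand side depends on $y$ only through $y'$, because the coefficients do.

\begin{lemma}\label{lem:obstacle}
Suppose there exist deterministic $c,\gamma>0$ such that for all $n$ and all isolated $z\in\Pi_n$,
\begin{equation}\label{eq:obstacle}
\int_{|y'-z|<1}h_n(y')\,dy'\leq c\,R_n^{-\gamma}.
\end{equation}
Then \eqref{eq:failure} holds.
\end{lemma}

\begin{proof}
Let $C_n$ be the set of $y\in\R^d$ with $|y'-z|<1$ for some isolated $z\in\Pi_n$. Let $A_n:=\{3<|y|\leq R_n\}$ and
\[
Z_n:=\theta(0)\int_{C_n\cap A_n}p_\theta^\om(R_n^2,0,y)\,dy.
\]
Shifting by $-y$ and using the symmetry of the heat kernel, we find $\E[Z_n]=\E[\one_{\{0\in C_n\}}h_n(0)]$. By stationarity we may average this expression over a unit cube of $\R^m$. The expected number of points of $\Pi_n$ within distance one of the cube is at most $c\,R_n^{-m}$. So \eqref{eq:obstacle} gives $\E[Z_n]\leq c\,R_n^{-m-\gamma}$. Hence $\sum_nR_n^mZ_n<\infty$, and $R_n^mZ_n\to0$, almost surely.

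The events that $\Pi_n$ meets $\{6<|z|<R_n/2\}$ are independent, and their probabilities are bounded below for large $n$. The expected number of non-isolated points of $\Pi_n$ in this annulus is at most $c\,R_n^{-m}$. By the two Borel--Cantelli lemmas, a.s.\ the annulus contains an isolated point of $\Pi_n$ for infinitely many $n$. For these $n$ we have $|C_n\cap A_n|\geq c\,R_n^{d-m}$, and therefore
\[
R_n^d\inf_{|y|\leq R_n}p_\theta^\om(R_n^2,0,y)\leq\frac{c\,R_n^mZ_n}{\theta(0)}\longrightarrow0.\qedhere
\]
\end{proof}

To check \eqref{eq:obstacle} we use an escape estimate, valid for any symmetric diffusion with form $\cE$, semigroup $P_t$ and reversible measure $\mu$. If $\phi\in C_c^\infty(B(z,2))$ equals one on $B(z,1)$, then
\begin{equation}\label{eq:escape}
\int_{B(z,1)}\bfP_y\big(X_t\notin B(z,2)\big)\,d\mu(y)\leq(\phi,\phi-P_t\phi)_{L^2(\mu)}\leq t\,\cE(\phi,\phi).
\end{equation}
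The first inequality holds because the middle term equals
\[
\frac12\iint\big(\phi(x)-\phi(y)\big)^2p(t,x,y)\,d\mu(x)\,d\mu(y)+\int\phi^2\,(1-P_t1)\,d\mu.
\]
The second follows from the spectral theorem.

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
\emph{Traps.} Suppose that $\frac1q+\frac1r>\frac2d$, and let $m=d$. Choose $\alpha\in[0,d/r)$ and $\beta\in[0,d/q)$ with $\alpha+\beta>2$. Here and below, such an exponent is taken to be zero if its upper limit is zero. At points of level $n$ set
\[
(a,\theta)=(I,R_n^\alpha)\ \text{ in the core},\qquad(a,\theta)=(R_n^{-\beta}I,1)\ \text{ in the shell}.
\]
For the last assertion of the theorem, where $r=p$, we instead take $a=\theta I$, with $\theta=R_n^\alpha$ in the core and $\theta=R_n^{-\beta}$ in the shell. In both cases the required moments are finite by \eqref{eq:level}.

Let $z\in\Pi_n$ be isolated. If $y\in B(z,1)$ and $|X_t-y|>3$, then $X_t\notin B(z,2)$. We apply \eqref{eq:escape} with $t=R_n^2$ and $|\nabla\phi|\leq2$. The gradient of $\phi$ is supported in the shell, so
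\[
R_n^\alpha\int_{B(z,1)}h_n(y)\,dy\leq c\,R_n^{2-\beta}.
\]
This is \eqref{eq:obstacle} with $\gamma=\alpha+\beta-2$.

\emph{Wires.} It remains to treat the case $\frac1p+\frac1q>\frac2{d-1}$ and $\frac1q\leq\frac2d$. Let $m=d-1$, and choose $\alpha\in[0,m/p)$ and $\beta\in[0,m/q)$ with $\alpha+\beta>2$. Note that $\beta<2$. Let $\theta\equiv1$, and at all points of level $n$ set
\[
a=\diag\big(R_n^\alpha,R_n^{-\beta},\dots,R_n^{-\beta}\big).
\]
The required moments are again finite by \eqref{eq:level}.

The matrix $a$ is diagonal and does not depend on $x_1$, so the diffusion is a skew product \cite{FO89}. That is, $X'$ is the diffusion on $\R^m$ generated by $\nabla'\cdot(a_{22}\nabla')$, which is conservative since $a_{22}\leq1$. Conditionally on $X'$, the increment $X^1_t-X^1_0$ of the first coordinate is a centred Gaussian with variance $2\int_0^ta_{11}(X'_u)\,du$.

Let $z\in\Pi_n$ be isolated, and start $X'$ from the uniform distribution on $B(z,1)\subset\R^m$. Put $\gamma:=(\alpha+\beta-2)/4$ and $s:=R_n^{\beta-2\gamma}\leq R_n^2$. By \eqref{eq:escape} applied to $X'$,
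\[
\bfP\big(X'_u\notin B(z,2)\big)\leq c\,s\,R_n^{-\beta}=c\,R_n^{-2\gamma}\qquad\forall\,u\leq s.
\]
By Markov's inequality, outside an event of probability $c\,R_n^{-2\gamma}$ the process $X'$ spends at least half of $[0,s]$ in $B(z,2)$. When it does, the conditional variance of $X^1_{R_n^2}-X_0^1$ is at least $R_n^\alpha s=R_n^{2+2\gamma}$. The conditional probability that this increment lies in $[-R_n,R_n]$ is then at most $c\,R_n^{-\gamma}$. This proves \eqref{eq:obstacle}.

In both constructions, Lemma~\ref{lem:obstacle} now gives \eqref{eq:failure}.
\end{proof}

\end{document}
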